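\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bv}{\hat v}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The Evans function in the high-Mach number limit]{A short proof of Evans function convergence for isentropic shocks in the high-Mach number limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By means of an integral formula and dominated convergence, we give a short proof of a theorem of Humpherys, Lafitte, and Zumbrun: for every $\gamma\ge1$, the Evans function of an isentropic Navier--Stokes shock converges, as the Mach number tends to infinity, to that of a pressureless gas, uniformly on compact subsets of the closed right half-plane. One identity and one Gronwall estimate replace the boundary-layer analysis of the original proof. We also evaluate the limit as a quotient of Gamma functions, which shows that it has no zeros there.
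\end{abstract}

\maketitle

\section{Introduction}

A viscous isentropic gas in one space dimension is modeled, in Lagrangian coordinates, by
\begin{equation}\label{NS}
v_t-u_x=0,\qquad u_t+(a_0v^{-\gamma})_x=\Big(\frac{u_x}{v}\Big)_x ,
\end{equation}
with specific volume $v$, velocity $u$, and constants $a_0>0$, $\gamma\ge1$. Its \emph{viscous shocks} are traveling waves joining two constant states.

Matsumura and Nishihara \cite{MN} proved stability of these waves under a restriction on the amplitude. Mascia and Zumbrun \cite{MZ} later reduced nonlinear stability, at any amplitude, to the nonvanishing of an Evans function $D(\lambda)$ on $\re\lambda\ge0$. Barker, Humpherys, Rudd, and Zumbrun \cite{BHRZ} tested this condition numerically up to Mach number $3000$. Humpherys, Lafitte, and Zumbrun \cite{HLZ} then treated infinite Mach number. Their main theorem says that $D$ converges to the Evans function $D^0$ of a pressureless gas, and they deduced from it that strong shocks are stable.

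Stability under zero-mass perturbations has since been proved for all amplitudes by Vasseur and Yao \cite{VY} and by He and Huang \cite{HH}, using an effective velocity. Those energy estimates do not address the limit of $D$. Related large-amplitude limits are studied in \cite{CHNZ,BHZ}. For the full ideal-gas equations the limit is a regular perturbation \cite{HLyZ}, and Humpherys \cite{Hu} has recently proved that the limiting Evans function does not vanish for a wide range of parameters.

The isentropic limit is not regular, because one coefficient of the eigenvalue system has a transition layer that moves off to $x=+\infty$. The only proof of convergence known to us is that of \cite{HLZ}. It triangularizes the system twice, the second time by solving a Riccati equation, applies the conjugation lemma to the slow block, integrates the fast block, and matches the result to a regular region at a distant point $x=L$.

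In this paper we prove the same theorem without resolving the layer. Let $(u,v)$ be the solution of the eigenvalue equations that decays at $-\infty$, let $\bv$ be the profile, and put $z=v'/\bv$. We show that
\[
D(\lambda)=\int_\RR e^{-\mu_+x}\,\kappa(x)\,z(x)\,dx ,
\]
where $\mu_+$ is a small spatial eigenvalue and $\kappa$ is explicit. The layer enters $\kappa$ multiplied by a small factor that cancels its steepness, so $\kappa$ decays exponentially, uniformly in the Mach number. A crude growth bound on $z$ then allows us to pass to the limit under the integral sign.

Formulas of this type are classical for the Jost function of scattering theory; for the Evans function as a transmission coefficient, see \cite{PW,GLM,KM}. The variable $u-z$ is the linearized effective velocity of \cite{VY,HH}. From \cite{BHRZ,HLZ} we take the scaling and the definitions of $D$ and $D^0$, but none of their estimates.

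\section{Preliminaries}

In the frame of the shock, and after the rescaling of \cite{BHRZ,HLZ}, system \eqref{NS} reads
\[
v_t+v_x-u_x=0,\qquad u_t+u_x+(av^{-\gamma})_x=\Big(\frac{u_x}{v}\Big)_x ,
\]
and the shock joins $v_-=1$ to $v_+\in(0,1)$. We fix $\gamma\ge1$.

\subsection{Profile equation}
The profile satisfies
\begin{equation}\label{prof}
\bv'=H(\bv):=\bv\big(\bv-1+a(\bv^{-\gamma}-1)\big),\qquad
a=v_+^\gamma\,\frac{1-v_+}{1-v_+^\gamma}.
\end{equation}
The Mach number $(\gamma a)^{-1/2}$ tends to infinity exactly when $v_+\to0$. We take $0\le v_+\le\frac14$, \emph{including} $v_+=0$, where $a=0$. We fix the translate by $\bv(0)=\frac12$. Put
\[
k(x):=\gamma a\,\bv(x)^{-\gamma}.
\]
If $v_+=0$, then $k\equiv0$. If $v_+>0$, then
\begin{equation}\label{k}
k=k_+\Big(\frac{v_+}{\bv}\Big)^{\gamma},\qquad
k_+:=\gamma\,\frac{1-v_+}{1-v_+^\gamma}\in[1,\gamma],\qquad
\lim_{v_+\to0}k_+=\gamma .
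\end{equation}

\subsection{Eigenvalue equations}
Linearizing and passing to antiderivatives of the perturbations gives the integrated eigenvalue problem
\begin{equation}\label{ep}
\lambda v+v'-u'=0,\qquad
\lambda u+u'-\Big(\frac{k}{\bv}-\frac{\bv'}{\bv^2}\Big)v'=\frac{u''}{\bv}.
\end{equation}
For $W=(u,v,v')^T$ it takes the form
\begin{equation}\label{sys}
W'=AW,\qquad
A=\begin{pmatrix}0&\lambda&1\\0&0&1\\ \lambda\bv&\lambda\bv&f-\lambda\end{pmatrix},\qquad
f=\bv-k+\frac{\bv'}{\bv}.
\end{equation}
By \eqref{prof}, $f=2\bv-1-a-(1-\gamma^{-1})k$, which is bounded uniformly in $x$ and $v_+$. Let $A_\pm$ be the limits of $A$ as $x\to\pm\infty$, with $v_+$ fixed.

Every compact subset of $\re\lambda\ge0$ lies in a half-disc
\[
K=\{\re\lambda\ge0,\ |\lambda|\le R\},\qquad R\ge1 .
\]
The parameters $(v_+,\lambda)$ will range over the compact set $P=[0,v_*]\times K$, with $v_*>0$ small depending on $\gamma$ and $R$. Constants are uniform on $P$ unless we say otherwise.

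\subsection{Preliminary estimates}
The following three facts serve to set up the Evans function. Their proofs are in Appendix \ref{appA}.

\begin{proposition}\label{decay}
The profile decreases from $1$ to $v_+$. For each $x\in\RR$, $\bv(x)$ is continuous in $v_+\in[0,\frac14]$, and
\[
0<\bv(x)-v_+\le e^{-x/2},\qquad 0<1-\bv(x)\le e^{x/4}.
\]
\end{proposition}

\begin{proposition}\label{modes}
If $v_+>0$, $\re\lambda\ge0$ and $\lambda\ne0$, each of $A_\pm$ has one eigenvalue with positive real part and two with negative real part. For $v_*$ small, there are continuous functions $\mu_-$ and $\nu$ on $P$ such that $\mu_-$ and $\mu_+:=\lambda\nu$ are eigenvalues of largest real part of $A_-$ and $A_+$, respectively, and
\begin{equation}\label{mu}
\re\mu_-\ge\tfrac34,\qquad |\mu_+|\le\tfrac18,\qquad |\nu|^2\le Cv_+ .
\end{equation}
For $v_+>0$,
\begin{equation}\label{nu}
\nu^2(k_++\lambda+\lambda\nu)=v_+(1+\nu)^2 ,
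\end{equation}
and $\nu^2/v_+\to(\gamma+\lambda)^{-1}$ uniformly on $K$ as $v_+\to0$.
\end{proposition}

The third fact is an elementary case of the gap and convergence lemmas \cite{GZ,PZ}.

\begin{proposition}\label{jost}
Let a matrix $B$, a vector $r$, and a matrix $Q(x)$, continuous in $x$, depend continuously on a parameter in a compact set. Suppose that $Br=0$, that the eigenvalues of $B$ have nonpositive real part, and that $|Q(x)|\le Ce^{\eta x}$ on $\RR$ for some $\eta\ge\frac14$. Then $V'=(B+Q)V$ has a solution with $|V(x)-r|\le C'e^{\eta x}$ for $x\le0$, and $V(x)$ is continuous in the parameter for each $x\in\RR$.
\end{proposition}

\subsection{Evans function formulation}\label{evans}
For $v_+>0$, a right eigenvector of $A_-$ for $\mu_-$ and a left eigenvector of $A_+$ for $\mu_+$ are
\[
r=(1+\lambda/\mu_-,\ 1,\ \mu_-)^T,\qquad \ell=(\nu,\ 1+\nu,\ \nu^2/v_+).
\]
The formula for $r$ is also valid at $v_+=0$.

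We have $|A-A_-|\le Ce^{x/4}$ on $\RR$, since $A$ is bounded and $\bv\ge\frac12$ for $x\le0$. Proposition \ref{jost}, with $B=A_--\mu_-$ and $Q=A-A_-$, therefore gives a solution of \eqref{sys} such that
\begin{equation}\label{W}
W(x)=e^{\mu_-x}\big(r+O(e^{x/4})\big)\quad(x\le0),
\end{equation}
uniformly on $P$, and $W(x)$ is continuous on $P$ for each $x\in\RR$.

For each \emph{fixed} $(v_+,\lambda)$ we also have $A-A_+=O(e^{-x/2})$. Transposing and reversing $x$, the same proposition gives a row vector $Y$ with
\begin{equation}\label{Y}
Y'=-YA,\qquad Y(x)=e^{-\mu_+x}\big(\ell+O(e^{-x/2})\big)\quad(x\to+\infty).
\end{equation}
No uniformity in $v_+$ is claimed or needed in \eqref{Y}. The \emph{Evans function} is
\begin{equation}\label{D}
D(\lambda)=Y(x)W(x),
\end{equation}
which does not depend on $x$. For $\lambda\ne0$ it vanishes exactly when \eqref{ep} has a nontrivial solution decaying at both ends. In the notation of \cite{HLZ}, $W=W_1^-$ and $Y^*=\widetilde W_1^+$.

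\section{Description of the main results}

\subsection{Limiting Evans function}
At $v_+=0$ we have $\bv=(1+e^x)^{-1}$ and $f=2\bv-1$, so \eqref{sys} is the pressureless system of \cite{HLZ}. In this case
\[
\nu=\mu_+=0,\qquad \mu_-=\sigma:=\tfrac12\big(1+\sqrt{1+4\lambda}\big).
\]
As in \cite{HLZ}, the \emph{limiting Evans function} $D^0$ is defined by \eqref{W}--\eqref{D} with $v_+=0$ and with $\ell$ replaced by
\[
\ell^0=\big(0,\ 1,\ (1+\lambda)^{-1}\big),
\]
a left null vector of $A_+$. Note that $\ell\to(0,1,(\gamma+\lambda)^{-1})$ as $v_+\to0$. For $\gamma>1$ this limit differs from $\ell^0$, because of the layer in $k$.

\subsection{Analytical results}
The main theorem is the following.

\begin{theorem}[\cite{HLZ}]\label{main}
Let $\gamma\ge1$. As $v_+\to0$, $D\to D^0$ uniformly on every compact subset of $\re\lambda\ge0$.
\end{theorem}

\begin{remark}
In \cite[Section 5.1]{HLZ} the adjoint eigenvector is normalized through its limit, which is that of $\ell^*$. Any other choice with this limit multiplies $D$ by a factor tending uniformly to $1$. Likewise, rescaling $r$ by a continuous function on $P$, or translating $\bv$ by an amount continuous in $v_+$, multiplies $D$ by a continuous function on $P$. None of these choices affects the theorem.
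\end{remark}

The next two results are not used in the proof of Theorem \ref{main}, and are proved in Appendix \ref{appB}. Nonvanishing of $D^0$ was obtained in \cite{HLZ} by an energy estimate. We have not found the closed form in the literature.

\begin{proposition}\label{gamma}
For $\re\lambda\ge0$,
\[
D^0(\lambda)=\frac{\Gamma(2\sigma)}{\Gamma(\sigma)\,\Gamma(\sigma+1)}\ne0 .
\]
\end{proposition}

\begin{corollary}[\cite{HLZ}]\label{stable}
Let $\gamma\ge1$. For $v_+$ sufficiently small, $|D|$ is bounded below on $K$ by a positive constant independent of $v_+$, and \eqref{ep} has no eigenvalue with $\re\lambda\ge0$. Thus shocks of sufficiently high Mach number satisfy the Evans stability condition.
\end{corollary}

\section{Growth estimate}

Write the solution \eqref{W} as $W=(u,v,\bv z)^T$. System \eqref{sys} becomes
\begin{equation}\label{uvz}
v'=\bv z,\qquad u'=\lambda v+\bv z,\qquad z'=\lambda(u+v)+(\bv-k-\lambda)z .
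\end{equation}
Up to terms of size $\bv$, this system is triangular in the order $v,u,z$, and its diagonal entries have nonpositive real part. Hence solutions grow only slowly as $x\to+\infty$. The only property of $k$ needed for this is $k\ge0$.

\begin{lemma}\label{growth}
For $v_*$ small, $|u|+|v|+|z|\le Ce^{x/4}$ for all $x\in\RR$, uniformly on $P$.
\end{lemma}

\begin{proof}
For $x\le0$, use \eqref{W}, \eqref{mu} and $\bv\ge\frac12$. For $x\ge0$, put $\delta=1/(16R)$ and $N=|v|+\delta|u|+\delta^2|z|$. Since $\re(k+\lambda)\ge0$, \eqref{uvz} gives, almost everywhere,
\[
N'\le\bv|z|+\delta\big(R|v|+\bv|z|\big)+\delta^2\big(R|u|+R|v|+\bv|z|\big)
\le\Big(\frac18+\frac{3\bv}{\delta^2}\Big)N .
\]
Take $v_*\le\delta^2/24$. As $\bv\le v_++e^{-x/2}$, Gronwall's inequality yields $N(x)\le N(0)\,e^{6/\delta^2}e^{x/4}$.
\end{proof}

\section{Proof of the main theorem}

In this section $D$ stands for $D^0$ when $v_+=0$, so that $D$ is a function on all of $P$.

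\subsection{Integral formula}
Define
\begin{equation}\label{kappa}
\kappa:=(1+\nu)^2\,\bv-\nu^2(k+\lambda+\lambda\nu).
\end{equation}

\begin{lemma}\label{formula}
On $P$ we have $|\kappa|\le C(\bv-v_+)$ and
\begin{equation}\label{int}
D=\int_\RR e^{-\mu_+x}\,\kappa\,z\,dx .
\end{equation}
The integrand is bounded in modulus by $Ce^{-|x|/8}$.
\end{lemma}

\begin{proof}
If $v_+=0$, then $\kappa=\bv$. If $v_+>0$, then \eqref{nu} gives
\[
\kappa=(1+\nu)^2(\bv-v_+)+\nu^2(k_+-k).
\]
By \eqref{k} and the mean value theorem, $0\le k_+-k\le\gamma^2(\bv-v_+)/v_+$. The factor $1/v_+$ is cancelled by $|\nu|^2\le Cv_+$. Thus in both cases
\[
|\kappa|\le C(\bv-v_+)\le C\min\{1,e^{-x/2}\}.
\]
The bound on the integrand follows from $|\mu_+|\le\frac18$ and Lemma \ref{growth}.

Now let $E:=\nu u+(1+\nu)v+\nu^2z$. By \eqref{uvz},
\[
E'=\lambda\nu\big(\nu u+(1+\nu)v\big)+\big((1+\nu)^2\bv-\nu^2(k+\lambda)\big)z
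=\mu_+E+\kappa z .
\]
So the integrand in \eqref{int} is the derivative of $e^{-\mu_+x}E$, which tends to $0$ as $x\to-\infty$ by Lemma \ref{growth}.

To find the limit at $+\infty$, fix $(v_+,\lambda)$ and observe that
\[
\ell W-E=\frac{\nu^2}{v_+}(\bv-v_+)z\quad(v_+>0),\qquad
\ell^0W-E=\frac{\bv z}{1+\lambda}\quad(v_+=0).
\]
Both are $O(e^{-x/2}|z|)$. Hence, by \eqref{Y} and Lemma \ref{growth},
\[
D=Y(x)W(x)=e^{-\mu_+x}E(x)+O\big(e^{x/8}e^{-x/2}e^{x/4}\big).
\]
Letting $x\to+\infty$ gives \eqref{int}.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{main}]
For each fixed $x$, the quantities $\bv(x)>0$, $k(x)=\gamma a\bv(x)^{-\gamma}$, $\nu$ and $W(x)$ are continuous on $P$. So is the integrand in \eqref{int}. By Lemma \ref{formula} and dominated convergence, $D$ is continuous on the compact set $P=[0,v_*]\times K$. It is therefore uniformly continuous, and $\sup_K|D-D^0|\to0$ as $v_+\to0$.
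\end{proof}

\section{Discussion and open problems}

The layer in $k$ is met twice in the proof. In the growth estimate it has a favorable sign, and in the integral formula it is multiplied by $\nu^2=O(v_+)$. Neither step separates fast modes from slow ones, and neither treats $\lambda=0$ differently from other frequencies.

A scalar integral suffices because only one mode decays at $-\infty$. When several do, as in the magnetohydrodynamic problem of \cite{BHZ}, one would expect a determinant of such integrals. It would be interesting to know whether this also shortens the analysis there.

\appendix

\section{Proofs of preliminary estimates}\label{appA}

\begin{proof}[Proof of Proposition \ref{decay}]
The function $H(v)-(v-v_+)(v-1)$ is the sum of $av^{1-\gamma}$ and an affine function. It is therefore convex, and it vanishes at $v_+$ and $1$. Hence
\[
H(v)\le-(v-v_+)(1-v)<0\qquad(v_+<v<1),
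\]
and $\bv$ decreases from $1$ to $v_+$. For $x\ge0$ we get $(\bv-v_+)'\le-\frac12(\bv-v_+)$, and for $x\le0$ we get $(1-\bv)'\ge\frac14(1-\bv)$. This gives each bound on one half-line, and on the other it is trivial. Continuity in $v_+$ is continuous dependence for \eqref{prof}, since $H$ is smooth in $(v,a)$ for $v>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{modes}]
For $v_+>0$, the characteristic polynomial of $A_\pm$ is
\begin{equation}\label{char}
\mu^2(\mu+\lambda+k_\pm)-v_\pm(\mu+\lambda)^2,\qquad k_-:=\gamma a .
\end{equation}
Suppose that $\mu=i\xi$ is a root with $\xi$ real. Then $\zeta=\lambda+i\xi$ satisfies $v_\pm\zeta^2+\xi^2\zeta+k_\pm\xi^2=0$, which forces $\re\lambda<0$ or $\xi=\lambda=0$. So no root meets the imaginary axis on the connected set $\{\re\lambda\ge0\}\setminus\{0\}$. For large real $\lambda$, the roots have positive product and negative sum, so exactly one has positive real part. This proves the first assertion.

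At $v_+=0$, the eigenvalues of $A_-$ are $\sigma$, $1-\sigma$ and $-\lambda$, with $\re\sigma\ge1$. For $v_*$ small, $\sigma$ thus continues to a simple eigenvalue $\mu_-$ with $\re\mu_-\ge\frac34$, and the other two have real part at most $\frac14$.

On substituting $\mu=\lambda\nu$ in \eqref{char}, we see that $\lambda\nu$ is an eigenvalue of $A_+$ whenever \eqref{nu} holds. With $\varepsilon=\sqrt{v_+}$ and $\nu=\varepsilon\tau$, equation \eqref{nu} reads
\[
\tau^2(k_++\lambda+\varepsilon\lambda\tau)=(1+\varepsilon\tau)^2 .
\]
At $(\varepsilon,k_+)=(0,\gamma)$ it has the simple root $\tau=(\gamma+\lambda)^{-1/2}$. By the implicit function theorem and compactness of $K$, this root continues analytically to nearby $(\varepsilon,k_+)$, and it stays positive for real $\lambda$. This defines $\nu$ on $P$, with the stated limit and, for $v_*$ small, the bounds \eqref{mu}.

For $v_+>0$, the eigenvalue $\mu_+=\lambda\nu$ is positive when $\lambda>0$. It cannot meet the imaginary axis, so it is the unstable eigenvalue throughout $K\setminus\{0\}$. In the remaining cases $\mu_+=0$, and the eigenvalues of $A_+$ are $0,0,v_+-k_+$ (for $\lambda=0<v_+$) or $0,0,-1-\lambda$ (for $v_+=0$).
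\end{proof}

\begin{proof}[Proof of Proposition \ref{jost}]
By compactness and Cauchy's integral formula, $|e^{Bt}|\le Ce^{t/8}$ for $t\ge0$, after enlarging $C$. Put
\[
V_0=r,\qquad V_{n+1}(x)=\int_{-\infty}^xe^{B(x-y)}Q(y)V_n(y)\,dy .
\]
Since $n\eta-\frac18\ge\frac n8$ for $n\ge1$, induction gives $|V_n(x)|\le|r|\,(8C^2e^{\eta x})^n/n!$. Each $V_n(x)$ is continuous in the parameter, by dominated convergence. The series $V=\sum V_n$ converges uniformly for $x$ bounded above, and its sum is the required solution.
\end{proof}

\section{The limiting function and stability}\label{appB}

For any solution of \eqref{uvz}, the effective velocity $w=u-z$ satisfies
\begin{equation}\label{eff}
\lambda w+w'=\frac{k}{\bv}\,v',\qquad \lambda v+v'-w'=\Big(\frac{v'}{\bv}\Big)' .
\end{equation}

\begin{proof}[Proof of Proposition \ref{gamma}]
Let $v_+=0$. Formula \eqref{int} gives $D^0=\int_\RR v'\,dx=v(+\infty)$. Since $k=0$, the function $w$ is a multiple of $e^{-\lambda x}$. It tends to zero at $-\infty$, so $w\equiv0$. In the variable $s=1-\bv$, for which $s'=s(1-s)$, the second equation of \eqref{eff} becomes
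\[
s^2(1-s)\,v_{ss}=\lambda v .
\]
The exponents at $s=0$ are $\sigma$ and $1-\sigma$, with $\re(1-\sigma)\le0$. By \eqref{W}, $v\sim s^\sigma$ as $s\to0$. Thus $v=\sum_{n\ge0}c_ns^{\sigma+n}$, where
\[
c_0=1,\qquad n(2\sigma+n-1)\,c_n=(\sigma+n-1)(\sigma+n-2)\,c_{n-1}.
\]
That is, $v=s^\sigma\,{}_2F_1(\sigma,\sigma-1;2\sigma;s)$. Gauss's theorem \cite[\S14.11]{WW} states that
\[
\lim_{s\uparrow1}{}_2F_1(\alpha,\beta;c;s)
=\frac{\Gamma(c)\,\Gamma(c-\alpha-\beta)}{\Gamma(c-\alpha)\,\Gamma(c-\beta)}
\]
if $\re(c-\alpha-\beta)>0$ and $c\notin\{0,-1,\dots\}$. Here $c-\alpha-\beta=1$, and the formula follows. The value is nonzero because $\re\sigma\ge1$ and $\Gamma$ has no zeros or poles in the open right half-plane.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stable}]
The lower bound on $K$, which contains $\lambda=0$, follows from Theorem \ref{main} and Proposition \ref{gamma}. To exclude eigenvalues outside $K$ we use the spectral form of the estimate of \cite{VY,HH}, which needs no restriction on the amplitude.

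Let $v_+>0$, $\re\lambda\ge0$ and $\lambda\ne0$. A solution of \eqref{ep} that decays at both ends does so exponentially, by Proposition \ref{modes}. The weight $m=\bv/k=\bv^{\gamma+1}/(\gamma a)$ is positive, bounded and decreasing. Multiply the equations \eqref{eff} by $m\bar w$ and $\bar v$, add, integrate, and take real parts. The cross terms cancel, leaving
\[
\re\lambda\int_\RR\big(m|w|^2+|v|^2\big)-\frac12\int_\RR m'|w|^2+\int_\RR\frac{|v'|^2}{\bv}=0 .
\]
All three terms are nonnegative, so $v'\equiv0$. Hence $v\equiv0$, and then $u\equiv0$ by \eqref{ep}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHRZ} B. Barker, J. Humpherys, K. Rudd, and K. Zumbrun, \emph{Stability of viscous shocks in isentropic gas dynamics}, Comm. Math. Phys. 281 (2008); arXiv:0705.4237.

\bibitem{BHZ} B. Barker, J. Humpherys, and K. Zumbrun, \emph{One-dimensional stability of parallel shock layers in isentropic magnetohydrodynamics}, arXiv:0906.1208.

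\bibitem{CHNZ} N. Costanzino, J. Humpherys, T. Nguyen, and K. Zumbrun, \emph{Spectral stability of noncharacteristic isentropic Navier--Stokes boundary layers}, arXiv:0706.3415.

\bibitem{GZ} R. A. Gardner and K. Zumbrun, \emph{The gap lemma and geometric criteria for instability of viscous shock profiles}, Comm. Pure Appl. Math. 51 (1998), 797--855.

\bibitem{GLM} F. Gesztesy, Y. Latushkin, and K. A. Makarov, \emph{Evans functions, Jost functions, and Fredholm determinants}, arXiv:math/0511372.

\bibitem{HH} L. He and F. Huang, \emph{Nonlinear stability of large amplitude viscous shock wave for general viscous gas}, arXiv:1910.08939.

\bibitem{Hu} J. Humpherys, \emph{Spectral stability for strong ideal-gas shock layers}, arXiv:2610.22660.

\bibitem{HLZ} J. Humpherys, O. Lafitte, and K. Zumbrun, \emph{Stability of isentropic viscous shock profiles in the high-Mach number limit}, arXiv:0705.4244.

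\bibitem{HLyZ} J. Humpherys, G. Lyng, and K. Zumbrun, \emph{Spectral stability of ideal-gas shock layers}, arXiv:0712.1299.

\bibitem{KM} I. Karambal and S. J. A. Malham, \emph{Evans function and Fredholm determinants}, arXiv:1107.0213.

\bibitem{MZ} C. Mascia and K. Zumbrun, \emph{Stability of large-amplitude viscous shock profiles of hyperbolic-parabolic systems}, Arch. Ration. Mech. Anal. 172 (2004), 93--131.

\bibitem{MN} A. Matsumura and K. Nishihara, \emph{On the stability of travelling wave solutions of a one-dimensional model system for compressible viscous gas}, Japan J. Appl. Math. 2 (1985), 17--25.

\bibitem{PW} R. L. Pego and M. I. Weinstein, \emph{Eigenvalues, and instabilities of solitary waves}, Philos. Trans. Roy. Soc. London Ser. A 340 (1992), 47--94.

\bibitem{PZ} R. Plaza and K. Zumbrun, \emph{An Evans function approach to spectral stability of small-amplitude shock profiles}, Discrete Contin. Dyn. Syst. 10 (2004), 885--924.

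\bibitem{VY} A. F. Vasseur and L. Yao, \emph{Nonlinear stability of viscous shock wave to one-dimensional compressible isentropic Navier--Stokes equations with density dependent viscous coefficient}, Commun. Math. Sci. 14 (2016), 2215--2228.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
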